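\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}

\begin{document}
\title{On a theorem of Caviglia, Constantinescu and Varbaro}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a quadratic monomial ideal of height $g$ shares its Hilbert function and its projective dimension with a monomial ideal containing the squares of $g$ variables. The proof works over every field, and uses only the Clements--Lindstr\"om theorem and basic facts on depth.
\end{abstract}
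\maketitle

\section{Introduction}

Kalai conjectured that the $f$-vector of a Cohen--Macaulay (CM) flag complex is always attained by a CM balanced complex. Recall that a complex of dimension $d-1$ is balanced when its graph is $d$-colorable. The statement without the two CM conditions is a theorem of Frohmader \cite{Fr}. Caviglia, Constantinescu and Varbaro \cite{CCV} proved the version for $h$-vectors, deducing it from a theorem on quadratic monomial ideals. The purpose of this note is to give a simpler proof of their theorem, which is Theorem \ref{main} below.

The theorem settles a case of the Eisenbud--Green--Harris conjecture ({\bf EGH}) \cite{EGH}. This predicts that if a homogeneous ideal of $S=K[x_1,\dots,x_n]$, with $K$ a field, contains a regular sequence of degrees $d_1\le\dots\le d_r$, then its Hilbert function is attained by an ideal containing $x_1^{d_1},\dots,x_r^{d_r}$. Ideals that already contain these powers are classically understood. For $0\le g\le n$, call an ideal of $S$ \emph{$g$-lex} if it is the sum of $(x_1^2,\dots,x_g^2)$ and a lex-segment ideal for $x_1>\dots>x_n$, possibly $0$ or $S$. We use the following case of the theorem of Clements and Lindstr\"om \cite{CL} (see also \cite[Theorem 2.1]{CDS}), which for $g=0$ is Macaulay's theorem.
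\begin{itemize}
\item[(CL)] \emph{Every homogeneous ideal of $S$ containing $x_1^2,\dots,x_g^2$ has the Hilbert function of a $g$-lex ideal.}
\end{itemize}

The proof in \cite{CCV} finds a regular sequence of products of linear forms by means of the Marriage Theorem. It then applies results of Abedelfatah \cite{Ab1} and of Caviglia and Maclagan \cite{CM} for the Hilbert function, and the local cohomology inequality of Caviglia and Sbarra \cite{CS} for the projective dimension. Abedelfatah \cite[Theorem 3.4]{Ab2} later made the matching unnecessary, by running his induction on arbitrary ideals generated by products of linear forms; see also \cite[Theorem 4.9]{CDS}. His argument, which also rests on (CL), gives {\bf EGH} for all monomial ideals, and he treats the projective dimension in the CM case. Combined with \cite{CS}, it is the simplest earlier proof of Theorem \ref{main} that we know. A recent preprint \cite{OAI} announces {\bf EGH} in general in characteristic zero.

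We keep Abedelfatah's idea of inducting through the hyperplanes defined by the factors of a reducible form, and the Claim below is the quadratic case of his theorem. There are two simplifications. The first is the inductive step. In \cite{Ab2} one chooses a regular sequence, fixes a degree $d$, orders the factors according to $d$, builds an auxiliary ideal that is correct in degrees $d$ and $d+1$, and finally patches these ideals together. We replace all of this by the single formula \eqref{glue}, which is symmetric in the two factors and correct in all degrees at once. It uses the fact, noted by Caviglia and Kummini \cite[Section 2]{CK}, that sums and intersections of lex ideals realize maxima and minima of Hilbert functions. The second is that \cite{CS} is not needed: the projective dimension is obtained by applying the Claim once more, after adjoining one socle element. For Artinian rings, a link between {\bf EGH} and socles was established by Richert and Sabourin \cite{RS}.

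\section{The result}

\begin{theorem}[{\cite[Theorem 2.1]{CCV}}]\label{main}
If $I\subseteq S=K[x_1,\dots,x_n]$ is generated by monomials of degree $2$ and has height $g$, then some monomial ideal $J\subseteq S$ satisfies
\[
(x_1^2,\dots,x_g^2)\subseteq J,\qquad \HF_J=\HF_I,\qquad \pd J=\pd I.
\]
\end{theorem}

\begin{proof}
The lex-segments of a given degree form a chain under inclusion. Hence, for any two $g$-lex ideals $L$ and $L'$ and any degree $d$,
\begin{equation}\label{chain}
\HF_{S/L}(d)\ge \HF_{S/L'}(d)\quad\Longrightarrow\quad L_d\subseteq L'_d .
\end{equation}
We first deal with Hilbert functions, for all $0\le g\le n$. The unit ideal is allowed.

\begin{claim}
Let $Q\subseteq S$ be generated by products of two linear forms, with $\height Q\ge g$. Then every homogeneous ideal $N\supseteq Q$ has the Hilbert function of a $g$-lex ideal.
\end{claim}

We use induction on $g$, the case $g=0$ being Macaulay's theorem. If $g\ge1$, then $Q$ contains a product $ab$ of nonzero linear forms, possibly equal. Each of the four ideals
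\[
N+(a),\qquad N+(b),\qquad N:a,\qquad N:b
\]
contains $Q+(\ell)$ for some $\ell\in\{a,b\}$. Let $\alpha,\beta,\alpha',\beta'$ be the Hilbert functions of their quotient rings, in this order. The image of $Q$ in $S/(\ell)\cong T=K[x_2,\dots,x_n]$ is generated by products of two linear forms. It has height at least $g-1$, because $\dim S/(Q+(\ell))\le\dim S/Q\le n-g$. By induction there are $(g-1)$-lex ideals $A,B,A',B'$ of $T$ whose quotient rings have Hilbert functions $\alpha,\beta,\alpha',\beta'$. All four contain $x_2^2,\dots,x_g^2$. Inside $S=T\oplus x_1T\oplus x_1^2S$, set
\begin{equation}\label{glue}
M=(A\cap B)\ \oplus\ x_1(A'+B')\ \oplus\ x_1^2S .
\end{equation}

Since $N+(a)\subseteq N:b$, we have $\alpha\ge\beta'$, so $A\subseteq B'$ by \eqref{chain}. Thus the $T$-module $M$ is closed under multiplication by $x_1$. It is therefore a monomial ideal of $S$, and it contains $x_1^2,\dots,x_g^2$.

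The exact sequence $0\to (S/(N:a))(-1)\to S/N\to S/(N+(a))\to0$ and its analogue for $b$ give, for every $d$,
\[
\HF_{S/N}(d)=\alpha(d)+\alpha'(d-1)=\beta(d)+\beta'(d-1).
\]
Of two equal sums, the one with the larger first term has the smaller second term. Using this and then \eqref{chain}, we get
\begin{align*}
\HF_{S/N}(d)&=\max\{\alpha(d),\beta(d)\}+\min\{\alpha'(d-1),\beta'(d-1)\}\\
&=\HF_{T/(A\cap B)}(d)+\HF_{T/(A'+B')}(d-1)=\HF_{S/M}(d).
\end{align*}
Applying (CL) to $M$ proves the Claim.

\medskip

We return to $I$, which we may suppose nonzero. We may also suppose $K$ infinite: a field extension preserves heights, Hilbert functions and projective dimensions, and the monomials generating $J$ are defined over any field. Put $p=n-\depth S/I$ and choose an $S/I$-regular sequence of $n-p$ linear forms. Identify the quotient of $S$ by these forms with $R=K[x_1,\dots,x_p]$, and let $Q\subseteq R$ be the image of $I$. Then $Q$ is generated by products of two linear forms, and it has height $g$ because $\dim R/Q=(n-g)-(n-p)=p-g$.

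Since $\depth R/Q=0$, there is a homogeneous $u\in R\setminus Q$ with $(x_1,\dots,x_p)u\subseteq Q$. By the Claim, there are $g$-lex ideals $L$ and $L'$ of $R$ with the Hilbert functions of $Q$ and of $Q+(u)=Q\oplus Ku$, respectively. By \eqref{chain} we have $L\subseteq L'$, and $\dim_K L'/L=1$. So $R/L$ has a nonzero submodule of finite length, that is, $\depth R/L=0$.

Let $J=LS$, a monomial ideal containing $x_1^2,\dots,x_g^2$. The Hilbert series of both $S/I$ and $S/J=(R/L)[x_{p+1},\dots,x_n]$ equal that of $R/Q$ divided by $(1-t)^{n-p}$, so $\HF_J=\HF_I$. Both rings have depth $n-p$, so $\pd J=\pd I$ by the Auslander--Buchsbaum formula.
\end{proof}

The next example shows why \eqref{glue} involves both factors.

\begin{example}
In the Claim take $n=3$, $g=1$, $a=x_1$, $b=x_2$, $Q=(ab)$ and $N=(x_1x_2,x_2x_3)+(x_1,x_3)^4$. Then
\[
A=(x_2^2,\,x_2x_3^3),\qquad B=(x_2,x_3)^4,\qquad A'=(x_2,x_3)^3,\qquad B'=(x_2).
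\]
The vector spaces $A\oplus x_1A'\oplus x_1^2S$ and $B\oplus x_1B'\oplus x_1^2S$ both have the Hilbert function of $N$. Neither is an ideal, since $x_2^2\in A\setminus A'$ and $x_3^4\in B\setminus B'$. Formula \eqref{glue} gives the ideal $M=(x_1^2,x_1x_2,x_1x_3^3)+x_2(x_2,x_3)^3$, and both $S/M$ and $S/N$ have Hilbert function $1,3,4,5,1,1,\dots$.
\end{example}

For completeness we include the application to Kalai's conjecture, deduced as in \cite{CCV}. Trailing zeros of $h$-vectors are disregarded.

\begin{corollary}[{\cite[Corollary 2.3]{CCV}}]
The $h$-vector of a CM flag complex $\Delta$ is also the $h$-vector of a CM balanced complex.
\end{corollary}

\begin{proof}
A simplex is balanced, so assume that the Stanley--Reisner ideal $I_\Delta$ has height $g\ge1$. In the proof of Theorem \ref{main} for $I=I_\Delta$ we have $p=g$. Hence the Hilbert function of $K[x_1,\dots,x_g]/L$ is the $h$-vector of $\Delta$, and $L$ is generated by $x_1^2,\dots,x_g^2$ and squarefree monomials of degree at least $2$. Polarization replaces each $x_i^2$ by $x_iy_i$, and preserves the height and the graded Betti numbers. It therefore yields the Stanley--Reisner ideal of a CM complex of dimension $g-1$ on $2g$ vertices, with the same $h$-vector as $\Delta$. Giving $x_i$ and $y_i$ the color $i$ shows that this complex is balanced.
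\end{proof}

\end{document}
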